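\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Te}{\mathcal{T}e}
\newcommand{\He}{\mathcal{H}e}
\newcommand{\Ce}{\mathcal{C}e}
\newcommand{\Se}{\mathcal{S}e}
\newcommand{\Ze}{\mathcal{Z}e}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Property}{Property}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\renewcommand{\theConjecture}{\Alph{Conjecture}}

\title{The Short Relations between Multitangent Functions}
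\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multitangent functions satisfy many linear relations. Describing all of them is
as difficult as describing the relations between multizeta values.

We show that the short relations can nevertheless be described. For given $N$
and $r$, every $\C$-linear relation between at most $N$ multitangent functions
of length at most $r$ is a sum of stuffle multiples of relations of bounded
weight.

We also prove that, in each length, only finitely many convergent multitangent
functions are null, and only finitely many pairs of them are proportional.
Thus Bouillot's conjectural descriptions of the null multitangent functions and
of the odd or even ones hold in every length, up to finitely many exceptions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Multizeta values and multitangent functions}

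Let $\s=(s_1,\dots,s_r)$ be a sequence of positive integers. Its length is
$l(\s)=r$ and its weight is $\|\s\|=s_1+\dots+s_r$. When $s_1\ge2$, it defines
the multizeta value
\[
 \Ze^{\s}=\sum_{n_1>\dots>n_r>0}\frac1{n_1^{s_1}\cdots n_r^{s_r}}\,.
\]
One expects that the $\Q$-linear relations between these numbers are
homogeneous for the weight, and that the dimension in each weight is the one
predicted by Zagier. This prediction is known to be an upper bound
\cite{DG,Terasoma}. Homogeneity is known only in special cases, such as the
irrationality of $\zeta(3)$ \cite{Apery} or the linear independence of $1$,
$\zeta(3)$ and $\zeta(4)$ \cite{Lai}.

We call $\s$ \emph{convergent} if $s_1\ge2$ and $s_r\ge2$. Such a sequence
defines the multitangent function
\begin{equation}\label{defTe}
 \Te^{\s}(z)=\sum_{n_1>\dots>n_r}
 \frac1{(z+n_1)^{s_1}\cdots(z+n_r)^{s_r}}\,,\qquad z\in\C-\Z,
\end{equation}
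where the $n_i$ run over $\Z$. These functions come from \'Ecalle's work on
tangent-to-identity germs. Bouillot \cite{Bouillot} studied them
systematically and extended their definition to all sequences; see also
\cite{Li}. He proved that each of them is a combination of the monotangent
functions $\Te^k$ with multizeta coefficients.

\subsection{What is known and conjectured about their relations}

Hirose \cite{Hirose} proved the converse of this reduction, as conjectured in
\cite{Bouillot}: every product $\Ze^{\s}\,\Te^k$ with $k\ge2$ is a rational
combination of convergent multitangent functions. Kawamura and Maesaka
\cite{KM} have since related the reduction to the first Kashiwara--Vergne
equation.

The following three statements concern the relations themselves. They are
Conjecture 10, Conjecture 12 and the second point of Conjecture 13 in
\cite{Bouillot}. A sequence is \emph{symmetric} if it is equal to its reverse
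$\overleftarrow{\s}$.

\begin{Conjecture}\label{cA}
Every $\Q$-linear relation between convergent multitangent functions is a sum
of relations that are homogeneous for the weight.
\end{Conjecture}

\begin{Conjecture}\label{cB}
For a convergent sequence $\s$, the function $\Te^{\s}$ is null exactly when
$\s$ is symmetric, has odd weight and has all its entries in $\{1,2\}$.
\end{Conjecture}

\begin{Conjecture}\label{cC}
For a convergent sequence $\s$, the function $\Te^{\s}$ is odd or even exactly
when $\s$ is symmetric.
\end{Conjecture}

By \cite[\S5.1]{Bouillot} and Hirose's theorem, Conjecture \ref{cA} is
equivalent to its analogue for multizeta values. Conjecture \ref{cB} was
checked in \cite{Bouillot} up to weight $18$, and is reported there to be true
in length $3$. Conjecture \ref{cC} cannot hold without exceptions: the
reduction shows that $\Te^{2,1,2,2}$ is a multiple of $\Te^2$, hence even.

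\subsection{Results of this article}

Let $\h$ be the $\C$-vector space whose basis is the set of all sequences,
with the stuffle product $*$. The map $\s\mapsto\Te^{\s}$ extends to an algebra
morphism on $\h$. We call \emph{relation} an element of its kernel.

One relation produces infinitely many others of the same size. For instance,
$\Te^{2,1,2}=0$, so that for every $M$:
\[
 \Te^{M,2,1,2}+\Te^{2,M,1,2}+\Te^{2,1,M,2}+\Te^{2,1,2,M}
 +\Te^{M+2,1,2}+\Te^{2,M+1,2}+\Te^{2,1,M+2}=0 .
\]
Our main result says that this is the only source of short relations in large
weight.

\begin{Theorem}[Structure of the short relations]\label{main}
For all $N,r\ge1$, there exists an integer $K=K(N,r)$ with the following
property. Let $\rho=\sum_{i=1}^Nc_i\s^i$ be a relation, where $c_i\in\C$ and
$l(\s^i)\le r$. Then
\[
 \rho=\sum_{j=1}^J\x^j*\rho_j ,
\]
where $J\le K$, the $\x^j$ are sequences (possibly empty), and the $\rho_j$ are
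relations between sequences of weight at most $K$ and length at most $r$.

More precisely, $\s^i=\sum_j\x^j*q_{ij}$ and $\rho_j=\sum_ic_iq_{ij}$, where
each $q_{ij}\in\h$ has integer coefficients and is either zero or homogeneous
of weight $\|\s^i\|-\|\x^j\|\le K$.
\end{Theorem}

No homogeneity is assumed here, and the coefficients are arbitrary complex
numbers. The theorem reduces Conjecture \ref{cA}, for relations of given size
and length, to finitely many weights (Corollary \ref{weights}). The same method
gives two further results.

\begin{Theorem}[Linear independence]\label{indep}
For all $N,r\ge1$, there exists $K'$ with the following property. Let
$\s^1,\dots,\s^N$ be distinct sequences of length at most $r$, each of which is
empty or has its last entry at least $K'$. Then $\Te^{\s^1},\dots,\Te^{\s^N}$
are linearly independent over $\C$.
\end{Theorem}

\begin{Theorem}[Null and proportional multitangent functions]\label{null}
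Let $r\ge1$. Among the convergent sequences of length at most $r$, there are
only finitely many
\begin{enumerate}
\item sequences $\s$ such that $\Te^{\s}=0$;
\item pairs $\s\ne\s'$ such that $\Te^{\s}=c\,\Te^{\s'}$ for some
      $c\in\C^*$;
\item non-symmetric sequences $\s$ such that $\Te^{\s}$ is odd or even.
\end{enumerate}
\end{Theorem}

The bound on $N$ is needed in Theorem \ref{indep}. Indeed, the $k^2$ functions
$\Te^{a,b}$ with $k<a,b\le2k$ lie in a space of dimension at most $2k$. The
bound on $r$ is needed in Theorem \ref{null}, because $\Te^{2,1,\dots,1,2}$ is
null whenever the number of ones is odd.

These results fall short of Conjectures \ref{cA} and \ref{cB}, which remain
open. They prove no new irrationality statement. The proofs use compactness and
give no explicit value for the constants.

The form of Theorem \ref{main} is modelled on the classical theorems on
vanishing sums with a bounded number of terms, due to Borel \cite{Borel},
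Laurent \cite{Laurent}, and Brownawell and Masser \cite{BM}. We do not use
them, because our sums are infinite and their coefficients are transcendental
functions. Instead, we expand a multitangent function according to the
positions of its large entries (\S\ref{sec-large}). We then show that, at a
well chosen point, the terms of this expansion cannot cancel each other
(\S\ref{sec-analytic}). The theorems are deduced in \S\ref{sec-algebraic} and
\S\ref{sec-null}.

\section{Definitions and first properties}

\subsection{Moulds and the stuffle product}

We write $\bu\cdot\bv$ for the concatenation of two sequences. A \emph{mould}
is a function $A^\bullet$ on the set of sequences. The product of two moulds is
$(A\times B)^{\s}=\sum_{\bu\cdot\bv=\s}A^{\bu}B^{\bv}$. The stuffle product is
the bilinear product on $\h$ with unit $\emptyset$ such that
\[
 (\bu\cdot a)*(\bv\cdot b)
 =\big(\bu*(\bv\cdot b)\big)\cdot a+\big((\bu\cdot a)*\bv\big)\cdot b
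  +(\bu*\bv)\cdot(a+b).
\]
A mould is \emph{symmetrel} if it defines a morphism of unital algebras on
$(\h,*)$. A product of symmetrel moulds is symmetrel.

We call a sequence \emph{admissible} if it is empty or if its first entry is at
least $2$. By induction on the number of initial ones (see \cite{Hoffman}),
every sequence can be written as
\begin{equation}\label{reg}
 \bu=\sum_{j=0}^{l(\bu)}c_j*(1)^{*j},
\end{equation}
where $c_j$ is a rational combination of admissible sequences of weight
$\|\bu\|-j$. Hence a symmetrel mould is determined by its values on $(1)$ and on
the admissible sequences.

\subsection{The trifactorization and the reduction}

For an admissible sequence $\bu$ of length $l$, put
\[
 \He_+^{\bu}(z)=\sum_{n_1>\dots>n_l>0}\ \prod_{i=1}^l(z+n_i)^{-u_i}.
\]
Put also $\Ce^{\emptyset}(z)=1$, $\Ce^{s}(z)=z^{-s}$ in length one, and
$\Ce^{\s}(z)=0$ if $l(\s)\ge2$. We take the following facts from
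\cite[\S2, \S3 and \S7]{Bouillot}.

\begin{Property}\label{known}
\begin{enumerate}
\item The mould $\He_+^\bullet$ has a unique symmetrel extension to all
sequences such that $\He_+^1(z)=\sum_{n\ge1}\big(\frac1{z+n}-\frac1n\big)$. The
mould $\He_-^{\s}(z)=(-1)^{\|\s\|}\He_+^{\overleftarrow{\s}}(-z)$ is also
symmetrel. All these functions are meromorphic on $\C$ and holomorphic on
$\C-\Z$.
\item The mould $\Te^\bullet=\He_+^\bullet\times\Ce^\bullet\times\He_-^\bullet$
is symmetrel and extends \eqref{defTe}. It satisfies
$\Te^{\s}(-z)=(-1)^{\|\s\|}\Te^{\overleftarrow{\s}}(z)$.
\item We have $\Te^{\s}=z_0+\sum_{k=1}^{\max s_i}z_k\Te^k$, where $z_k$ is a
rational combination of multizeta values of weight $\|\s\|-k$. If $\s$ is
convergent, then $z_0=z_1=0$.
\end{enumerate}
\end{Property}

The functions $1,\Te^1,\Te^2,\dots$ are linearly independent over $\C$, since
$\Te^k$ has a pole of order $k$ at $0$.

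\subsection{Translations and estimates}

For integers $a>b$, we introduce the finite sums
\[
 \Se^{\bu}(z;a,b)=\sum_{a>n_1>\dots>n_l>b}\ \prod_{i=1}^l(z+n_i)^{-u_i}.
\]
In other words,
$\Se^\bullet(z;a,b)=\Ce^\bullet(z+a-1)\times\dots\times\Ce^\bullet(z+b+1)$.

\begin{Lemma}\label{estimates}
\begin{enumerate}
\item For integers $a\ge b$, we have
\begin{align*}
 \He_+^\bullet(z+b)&=\He_+^\bullet(z+a)\times\Se^\bullet(z;a+1,b),\\
 \He_-^\bullet(z+a)&=\Se^\bullet(z;a,b-1)\times\He_-^\bullet(z+b).
\end{align*}
\item Let $\bu$ be admissible and put $e=\|\bu\|-l(\bu)$. There exists
$\kappa>0$ such that $\He_+^{\bu}(z)=\kappa z^{-e}+O(|z|^{-e-1})$ for
$\re z\ge0$ and $|z|\ge1$.
\item Fix $z\in\C-\Z$ and a sequence $\bu$ of length $l$. Then, for integers
$n$ and $a>b$,
\[
 \He_\pm^{\bu}(z+n)=O\big(\log^l(2+|n|)\big),\qquad
 \Se^{\bu}(z;a,b)=O\big(\log^l(2+|a|+|b|)\big).
\]
If some entry of $\bu$ is at least $2$, then $\He_+^{\bu}(z+A)$ and
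$\He_-^{\bu}(z-A)$ are $O(A^{-1}\log^lA)$ as the integer $A$ tends to
$+\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The moulds $\He_+^\bullet(z)$ and
$\He_+^\bullet(z+1)\times\Ce^\bullet(z+1)$ are symmetrel. They agree on $(1)$
and on the admissible sequences, so they are equal. Iteration gives the first
formula. The second follows by reversing the sequences and changing $z$ into
$-z$.

2. The statement is clear for the empty sequence. Assume it for $\bu$, and let
$\bu\cdot s$ be admissible. Then $e+s\ge2$, and
\[
 \He_+^{\bu\cdot s}(z)=\sum_{n\ge1}\He_+^{\bu}(z+n)(z+n)^{-s}
 =\frac{\kappa\,z^{1-e-s}}{e+s-1}+O(|z|^{-e-s}).
\]
Here we have compared the sum with an integral and used
$|z+n|\ge(|z|+n)/\sqrt2$.

3. The bound for $\Se^{\bu}$ follows from that for the harmonic sum. We have
$\He_+^1(z+A)=O(\log A)$. By the second point, $\He_+^{\bv}(z+A)=O(A^{-1})$ for
every non-empty admissible $\bv$. So \eqref{reg} gives
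$\He_+^{\bu}(z+A)=O(\log^lA)$. If some entry of $\bu$ is at least $2$, then
$\|\bu\|>l$. All the $c_j$ in \eqref{reg} then have positive weight, and we gain
the factor $A^{-1}$. For $n<0$, we use
$\He_+^\bullet(z+n)=\He_+^\bullet(z)\times\Se^\bullet(z;1,n)$. The bounds for
$\He_-^\bullet$ follow by symmetry.
\end{proof}

\subsection{A lemma on nested sums}

Bouillot proved in \cite{BouillotHurwitz} that the Hurwitz multizeta functions
are linearly independent over $\C(z)$. We need a version for sequences. Its
proof is the usual one for solutions of a triangular difference system.

\begin{Lemma}\label{nested}
Fix $z\in\C-\Z$. Let $h^{\bu}(b)$ be complex numbers, defined for all sequences
$\bu$ and all sufficiently negative integers $b$, such that
\[
 h^\emptyset(b)=1,\qquad
 h^{\bu\cdot s}(b-1)=h^{\bu\cdot s}(b)+(z+b)^{-s}h^{\bu}(b).
\]
Let $R_{\bu}\in\C(t)$ be rational functions, almost all zero. If
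$\sum_{\bu}R_{\bu}(z+b)h^{\bu}(b)=0$ for all sufficiently negative $b$, then all
the $R_{\bu}$ are zero.
\end{Lemma}

The hypothesis holds for $h^{\bu}(b)=\He_+^{\bu}(z+b)$. It also holds for
$h^{\bu}(b)=\Se^{\bu}(z;a,b)$ when $a$ is fixed.

\begin{proof}
Suppose that there is a non-trivial identity. Choose one for which the greatest
length $l$ that occurs is minimal, and then the number of sequences of length
$l$ is minimal. Clearly $l\ge1$. After a division, we may assume that
$R_{\bv_0\cdot s_0}=1$ for some sequence $\bv_0\cdot s_0$ of length $l$.

Replace $b$ by $b-1$ and subtract the original identity. In the new identity,
the coefficient of $h^{\bv}$ is
\[
 R_{\bv}(t-1)-R_{\bv}(t)+\sum_{s\ge1}R_{\bv\cdot s}(t-1)\,t^{-s}.
\]
No new sequence of length at least $l$ appears, and $\bv_0\cdot s_0$ has
disappeared. By minimality, all these coefficients vanish. So the $R_{\bv}$
with $l(\bv)=l$ are constants, and
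\[
 R_{\bv_0}(t)-R_{\bv_0}(t-1)=\sum_{s\ge1}R_{\bv_0\cdot s}\,t^{-s}.
\]
Expand both sides in partial fractions, and add the coefficients of
$(t-k)^{-s_0}$ over all $k\in\Z$. The result is $0$ on the left and $1$ on the
right, a contradiction.
\end{proof}

\section{Sequences with large entries}\label{sec-large}

\subsection{Formal sequences}

Let $X_1,\dots,X_p$ be symbols, where $p\ge0$. A \emph{formal sequence} is a
finite sequence whose entries are of two kinds. The \emph{small} entries are
positive integers. The \emph{large} entries are expressions $X_\alpha+d$, where
$d\ge0$ is an integer. A formal sequence is written uniquely as
\begin{equation}\label{formal}
 \w=\bu^0\cdot(X_{\alpha_1}+d_1)\cdot\bu^1\cdots
 (X_{\alpha_q}+d_q)\cdot\bu^q,
\end{equation}
where $q\ge0$ and the $\bu^j$ have only small entries. Its \emph{skeleton} is
$\al=(\alpha_1,\dots,\alpha_q)$. We call $\w$ \emph{reduced} if it is empty or
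if its last entry is large.

For $M=(M_1,\dots,M_p)\in(\N^*)^p$, we denote by $\w(M)$ the sequence obtained
by replacing each $X_\alpha$ with $M_\alpha$. A family $M^{(\nu)}$, indexed by
an infinite set of integers $\nu$, is \emph{separated} if, as $\nu\to\infty$,
\[
 M^{(\nu)}_\alpha\to\infty\quad\text{and}\quad
 \big|M^{(\nu)}_\alpha-M^{(\nu)}_\beta\big|\to\infty
 \quad\text{for all }\alpha\ne\beta .
\]

\begin{Lemma}\label{extract}
For each $\nu\in\N$, let $\s^{1,\nu},\dots,\s^{N,\nu}$ be sequences of length at
most $r$. After restricting $\nu$ to an infinite subset, there exist formal
sequences $\w^1,\dots,\w^N$ and a separated family $M^{(\nu)}$ such that
$\s^{i,\nu}=\w^i(M^{(\nu)})$ for all $i$ and $\nu$.
\end{Lemma}

\begin{proof}
After finitely many extractions, the lengths are constant, each entry is
constant or tends to $+\infty$, and each difference of two entries is constant
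or tends to $\pm\infty$. Among the unbounded entries, those that differ by a
constant form a class. We attach a symbol $X_\alpha$ to each class, and take
for $M_\alpha^{(\nu)}$ the smallest entry of the class.
\end{proof}

\subsection{A normal form}

A small entry can be added to a large one. So the stuffle product of a formal
sequence with an element of $\h$ is well defined, and it commutes with the
substitution $X\mapsto M$.

\begin{Lemma}\label{normal}
Every formal sequence can be written as a finite sum
$\w=\sum_{\x}\x*q_{\w,\x}$. The $\x$ are reduced formal sequences with the same
skeleton as $\w$. Each $q_{\w,\x}\in\h$ has integer coefficients, involves only
sequences of length at most $l(\w)$, and is homogeneous of weight
$\|\w(M)\|-\|\x(M)\|$, a number that does not depend on $M$.
\end{Lemma}

\begin{proof}
If $\w$ has no large entry, we write $\w=\emptyset*\w$. Otherwise
$\w=\x\cdot\bv$, where $\x$ ends with a large entry and $\bv$ has only small
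entries. We use induction on $l(\bv)$, the case $\bv=\emptyset$ being clear.

In each term of $\x*\bv$, the last large entry is followed by a suffix of $\bv$.
This suffix is the whole of $\bv$ for exactly one term, namely $\x\cdot\bv$. So
the induction hypothesis applies to all the terms of $\x*\bv-\w$. They have the
same skeleton and the same weight as $\w$, and their length is at most $l(\w)$.
\end{proof}

\subsection{Expansion according to the positions of the large entries}

Let $D_q$ be the set of $\n=(n_1,\dots,n_q)\in\Z^q$ with $n_1>\dots>n_q$, and
put $|\n|=\max|n_j|$. For $\w$ as in \eqref{formal} with $q\ge1$, and for
$\n\in D_q$, we define
\[
 f_{\w}(z;\n)=\He_+^{\bu^0}(z+n_1)\
 \prod_{j=1}^{q}(z+n_j)^{-d_j}\
 \prod_{j=1}^{q-1}\Se^{\bu^j}(z;n_j,n_{j+1})\ \He_-^{\bu^q}(z+n_q).
\]
For $q=0$, the set $D_0$ has one element, and we put $f_{\w}=\Te^{\w}$. These
functions do not depend on $M$. By Lemma \ref{estimates}, for fixed $z$,
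\begin{equation}\label{growth}
 f_{\w}(z;\n)=O\big(\log^{l(\w)}(2+|\n|)\big).
\end{equation}

\begin{Property}\label{expansion}
If all the $M_\alpha$ are at least $2$, then for all $z\in\C-\Z$,
\[
 \Te^{\w(M)}(z)=\sum_{\n\in D_q}f_{\w}(z;\n)\prod_{j=1}^q(z+n_j)^{-M_{\alpha_j}},
\]
and the series converges absolutely.
\end{Property}

\begin{proof}
We may assume $q\ge1$. The absolute convergence follows from \eqref{growth}. By
the trifactorization and Lemma \ref{estimates}, for every integer $A\ge0$,
\[
 \Te^\bullet(z)=\He_+^\bullet(z+A)\times\Se^\bullet(z;A+1,-A-1)
 \times\He_-^\bullet(z-A).
\]
We evaluate this product on $\w(M)$.

Consider first the terms in which all the large entries fall in the middle
factor. By the first point of Lemma \ref{estimates}, their sum is the partial sum
of the announced series over $|\n|\le A$.

In each of the finitely many other terms, the first or the last factor contains
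an entry at least $2$. By the third point of Lemma \ref{estimates}, such a term
tends to $0$ as $A\to\infty$.
\end{proof}

\begin{Property}\label{free}
Fix $z\in\C-\Z$ and a skeleton $\al$ of length $q$. As $\x$ runs over the
reduced formal sequences with skeleton $\al$, the functions
$\n\mapsto f_{\x}(z;\n)$ on $D_q$ are linearly independent over $\C$.
\end{Property}

\begin{proof}
If $q=0$, the only function is $f_\emptyset=1$. If $q=1$, the functions are
$(z+n_1)^{-d_1}\He_+^{\bu^0}(z+n_1)$, and Lemma \ref{nested} applies.

If $q\ge2$, we write $\x=\x'\cdot\bu\cdot(X_{\alpha_q}+d)$, where $\x'$ is
reduced and $\bu$ has only small entries. Then
\[
 f_{\x}(z;\n)=f_{\x'}(z;n_1,\dots,n_{q-1})\ (z+n_q)^{-d}\,
 \Se^{\bu}(z;n_{q-1},n_q).
\]
In a linear relation, fix $n_1,\dots,n_{q-1}$ and let $n_q$ vary. By Lemma
\ref{nested}, the coefficient of each pair $(\bu,d)$ vanishes. This coefficient
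is a linear combination of the $f_{\x'}$, and we conclude by induction on $q$.
\end{proof}

\section{Analytic properties}\label{sec-analytic}

\subsection{An upper bound for the tails}

The coefficients of a relation are not under our control. They may make the
first terms of the expansion very small, or zero. We therefore need to bound the
tail by the terms themselves, and not by the size of the coefficients.

\begin{Lemma}\label{tail}
Let $0<|z|<\frac12$ and $q\ge1$. Let $(\varphi_{\n})_{\n\in D_q}$ be linear
forms on a finite-dimensional normed space $V$, with
$\|\varphi_{\n}\|=O(1+|\n|)$. Then there exist $B$ and $C$ such that
\[
 \sum_{|\n|>B}|\varphi_{\n}(c)|\prod_{j=1}^q|z+n_j|^{-m_j}
 \le C\,2^{-m}\max_{|\n|\le B}\Big(|\varphi_{\n}(c)|
 \prod_{j=1}^q|z+n_j|^{-m_j}\Big)
\]
for all $c\in V$ and all real numbers $m_1,\dots,m_q\ge m\ge q+2$.
\end{Lemma}

\begin{proof}
We define integers $q=B_0<B_1<\dots<B_q$ by induction. Suppose that $B_i$ is
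given. A \emph{pattern of level $i$} is a pair $P=(I,(a_j)_{j\in I})$, where
$I\subsetneq\{1,\dots,q\}$ and the $a_j$ are integers with $|a_j|\le B_i$. There
are finitely many of them. Put
\[
 D_P=\{\n\in D_q\ ;\ n_j=a_j\text{ for }j\in I,\quad
 |n_j|>B_i\text{ for }j\notin I\}.
\]
Choose a finite set $Y_P\subset D_P$ such that the forms $\varphi_{\n'}$,
$\n'\in Y_P$, are a basis of the span of the forms $\varphi_{\n}$,
$\n\in D_P$. Then choose $B_{i+1}>B_i$ such that $4(|\n'|+1)\le B_{i+1}$ for all
$\n'\in Y_P$ and all patterns $P$ of level $i$. We take $B=B_q$.

Let $\n\in D_q$ with $|\n|>B$. At most $q-1$ of the numbers $|n_j|$ are at most
$B$. So one of the $q$ intervals $(B_i,B_{i+1}]$ contains none of them. Let
$I=\{j\,;\,|n_j|\le B_i\}$, and let $P=(I,(n_j)_{j\in I})$. Then $\n\in D_P$,
and
\[
 \varphi_{\n}=\sum_{\n'\in Y_P}\gamma_{\n,\n'}\,\varphi_{\n'}
 \qquad\text{with}\qquad\sum_{\n'}|\gamma_{\n,\n'}|\le C_1|\n| .
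\]
The constant $C_1$ does not depend on $\n$, because only finitely many bases
have been chosen.

Let $\n'\in Y_P$. For $j\in I$, we have $n'_j=n_j$. For $j\notin I$, we have
$|n_j|>B_{i+1}$, so that
\[
 \frac{|z+n'_j|}{|z+n_j|}\le\frac{B_{i+1}/4}{|n_j|/2}
 =\frac{B_{i+1}}{2|n_j|}<1 .
\]
An index $j$ with $|n_j|=|\n|$ is not in $I$. Hence
\[
 \prod_j|z+n_j|^{-m_j}\le\Big(\frac{B}{2|\n|}\Big)^m\prod_j|z+n'_j|^{-m_j}.
\]
Since $|\n'|\le B$, the term of index $\n$ is at most
$C_1\,2^{-m}\,|\n|\,(B/|\n|)^{q+2}$ times the maximum in the statement. The sum
of $|\n|^{-q-1}$ over $\Z^q-\{0\}$ converges, which proves the lemma.
\end{proof}

\subsection{The terms of the expansion cannot cancel}

\begin{Property}[Separation]\label{separation}
Let $\mathcal W$ be a finite set of formal sequences, let $M^{(\nu)}$ be a
separated family, and let $\mathcal F$ be a finite-dimensional space of
holomorphic functions on $\C-\Z$. Suppose that the functions
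$p_{\w,\nu}\in\mathcal F$ satisfy, for every $\nu$,
\begin{equation}\label{hyp}
 \sum_{\w\in\mathcal W}p_{\w,\nu}(z)\,\Te^{\w(M^{(\nu)})}(z)=0
 \qquad(z\in\C-\Z).
\end{equation}
Then, for all sufficiently large $\nu$, all the functions
\[
 F_{\al,\n,\nu}(z)=\sum_{\substack{\w\in\mathcal W\\ \text{of skeleton }\al}}
 p_{\w,\nu}(z)\,f_{\w}(z;\n)
\]
are identically zero.
\end{Property}

\begin{proof}
We abbreviate a pair $(\al,\n)$ to $\iota$. There are countably many such pairs.
Put
\[
 E_{\iota,\nu}(z)=\prod_j(z+n_j)^{-M^{(\nu)}_{\alpha_j}},\qquad
 T_{\iota,\nu}=F_{\iota,\nu}\,E_{\iota,\nu}.
\]
By Property \ref{expansion}, equation \eqref{hyp} reads
$\sum_\iota T_{\iota,\nu}(z)=0$ for large $\nu$.

Suppose that the conclusion fails. After an extraction, for each $\nu$ there is
a pair $\iota_\nu$ such that $F_{\iota_\nu,\nu}\ne0$.

\medskip\noindent\emph{Step 1: the limits of the coefficients.}
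For fixed $\iota$, the functions $F_{\iota,\nu}$ lie in a finite-dimensional
space that does not depend on $\nu$. After a diagonal extraction, each $\iota$
is of one of two types. Either $F_{\iota,\nu}=0$ for all large $\nu$, or there
are numbers $\lambda_{\iota,\nu}>0$ such that
$F_{\iota,\nu}/\lambda_{\iota,\nu}$ converges pointwise to a non-zero holomorphic
function $F_\iota$. We call $\iota$ \emph{active} in the second case.

\medskip\noindent\emph{Step 2: the comparison of two terms.}
Let $\iota\ne\iota'$ be active. We can write
\[
 E_{\iota,\nu}(z)/E_{\iota',\nu}(z)=\prod_k(z+k)^{-m_{k,\nu}},
\]
where $k$ runs over a fixed finite set of integers. The pair $\iota$ is
determined by the partial map $n_j\mapsto\alpha_j$ on $\Z$. Since
$\iota\ne\iota'$, there is a $k$ for which $m_{k,\nu}$ is of the form
$\pm M^{(\nu)}_\alpha$, or $M^{(\nu)}_\alpha-M^{(\nu)}_\beta$ with
$\alpha\ne\beta$. The family is separated, so
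$\mu_\nu=\max_k|m_{k,\nu}|$ tends to infinity.

After a second diagonal extraction, we may assume, for all such $\iota$ and
$\iota'$, that
\[
 \frac{m_{k,\nu}}{\mu_\nu}\longrightarrow\theta_k,\qquad
 \frac1{\mu_\nu}\log\frac{\lambda_{\iota,\nu}}{\lambda_{\iota',\nu}}
 \longrightarrow\eta\in[-\infty,+\infty].
\]
The $\theta_k$ are not all zero. At every point where
$F_\iota F_{\iota'}\ne0$, we obtain
\begin{equation}\label{limit}
 \frac1{\mu_\nu}\log\left|\frac{T_{\iota,\nu}(z)}{T_{\iota',\nu}(z)}\right|
 \longrightarrow\eta-\sum_k\theta_k\log|z+k| .
\end{equation}
The function $\sum_k\theta_k\log|z+k|$ is real-analytic and non-constant on the
connected set $\C-\Z$. So the right-hand side of \eqref{limit} vanishes only on
a set of measure zero.

\medskip\noindent\emph{Step 3: the choice of a point.}
We avoid countably many sets of measure zero, and fix $z$ with
$0<|z|<\frac12$ such that:
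\begin{itemize}
\item $F_{\iota_\nu,\nu}(z)\ne0$ for all $\nu$;
\item $F_\iota(z)\ne0$ for all active $\iota$;
\item all the limits \eqref{limit} are non-zero.
\end{itemize}
For two distinct active pairs, the ratio
$|T_{\iota,\nu}(z)/T_{\iota',\nu}(z)|$ then tends to $0$ or to $+\infty$.

\medskip\noindent\emph{Step 4: the dominant term.}
For each non-empty skeleton $\al$ that occurs in $\mathcal W$, we apply Lemma
\ref{tail} to the forms $\varphi_{\n}(c)=\sum_{\w}c_{\w}f_{\w}(z;\n)$, where
$\w$ runs over the elements of $\mathcal W$ with skeleton $\al$. This is allowed
by \eqref{growth}. We take $c_{\w}=p_{\w,\nu}(z)$. We obtain a finite set
$\mathcal B$ of pairs, independent of $\nu$, and numbers $\varepsilon_\nu\to0$
such that, for large $\nu$,
\begin{equation}\label{dom}
 \sum_{\iota\notin\mathcal B}|T_{\iota,\nu}(z)|
 \le\varepsilon_\nu\max_{\iota\in\mathcal B}|T_{\iota,\nu}(z)| .
\end{equation}
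The pair with empty skeleton, if it occurs, is included in $\mathcal B$.

Since $T_{\iota_\nu,\nu}(z)\ne0$, the maximum in \eqref{dom} is not zero. So
$\mathcal B$ contains active pairs. By Step 3, these are totally ordered by
domination; let $\iota_0$ be the greatest. The other terms indexed by
$\mathcal B$ are $o(T_{\iota_0,\nu}(z))$, and so is the tail by \eqref{dom}.
Therefore
\[
 0=\sum_\iota T_{\iota,\nu}(z)=T_{\iota_0,\nu}(z)\,\big(1+o(1)\big).
\]
This is impossible, because $T_{\iota_0,\nu}(z)\ne0$ for large $\nu$.
\end{proof}

Together with Property \ref{free}, this gives the following statement.

\begin{Corollary}\label{reduced}
In Property \ref{separation}, suppose that all the elements of $\mathcal W$ are
reduced. Then all the $p_{\w,\nu}$ are zero for large $\nu$.
\end{Corollary}

\section{Algebraic properties}\label{sec-algebraic}

\subsection{The structure of the short relations}

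\begin{proof}[Proof of Theorem \ref{main}]
Suppose that no $K$ is suitable. For each $\nu$, there is then a relation
$\sum_{i=1}^Nc_{i,\nu}\s^{i,\nu}$, with $l(\s^{i,\nu})\le r$, for which the
conclusion fails with $K=\nu$. By Lemma \ref{extract}, we may assume that
$\s^{i,\nu}=\w^i(M^{(\nu)})$ for a separated family $M^{(\nu)}$.

By Lemma \ref{normal}, there are distinct reduced formal sequences
$\x^1,\dots,\x^J$ and elements $q_{ij}\in\h$, all independent of $\nu$, such
that
\[
 \s^{i,\nu}=\sum_{j=1}^J\x^j(M^{(\nu)})*q_{ij}.
\]
Put $\rho_{j,\nu}=\sum_ic_{i,\nu}q_{ij}$. Since $\Te^\bullet$ is symmetrel,
\[
 \sum_{j=1}^J\Te^{\rho_{j,\nu}}(z)\ \Te^{\x^j(M^{(\nu)})}(z)=0 .
\]
The functions $\Te^{\rho_{j,\nu}}$ lie in the finite-dimensional space spanned
by the $\Te^{q_{ij}}$. By Corollary \ref{reduced}, they are zero for large
$\nu$. In other words, the $\rho_{j,\nu}$ are relations.

The conclusion of the theorem therefore holds with $K=\nu$, as soon as $\nu$ is
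large and exceeds both $J$ and the weights of the $q_{ij}$. This is a
contradiction.
\end{proof}

\subsection{Relations between different weights}

\begin{Corollary}\label{weights}
Let $\rho$ be a relation between at most $N$ sequences of length at most $r$,
and let $K=K(N,r)$.
\begin{enumerate}
\item If no term of $\rho$ has its weight in the interval $(a,a+K]$, then the
terms of weight at most $a$ form a relation.
\item Suppose that the $\Q$-vector spaces spanned by the multizeta values of
weights $0,1,\dots,K$ are in direct sum. If $\rho$ has rational coefficients,
then each homogeneous component of $\rho$ is a relation.
\end{enumerate}
\end{Corollary}

\begin{proof}
We use the notation of Theorem \ref{main}, and disregard the indices $i$ with
$c_i=0$.

1. If $q_{ij}\ne0$, then $\|\x^j\|\le\|\s^i\|\le\|\x^j\|+K$. By the hypothesis,
$\|\s^i\|\le a$ is then equivalent to $\|\x^j\|\le a$. So the part of $\rho$ of
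weight at most $a$ is $\sum_{\|\x^j\|\le a}\x^j*\rho_j$, which is a relation.

2. Each $\rho_j$ is a relation with rational coefficients, and its weight is at
most $K$. We reduce it by the third point of Property \ref{known}, and take the
coefficient of $1$ or of some $\Te^k$. Distinct homogeneous components of
$\rho_j$ contribute multizeta values of distinct weights, all at most $K$. By
the hypothesis, each contribution vanishes. So the homogeneous components of
the $\rho_j$ are relations, and the same follows for
$\rho=\sum_j\x^j*\rho_j$.
\end{proof}

\subsection{Linear and algebraic independence}

\begin{proof}[Proof of Theorem \ref{indep}]
Suppose that no $K'$ is suitable. For each $\nu$, there is then a non-trivial
relation between $N$ distinct sequences of length at most $r$, each of which is
empty or has its last entry at least $\nu$. The formal sequences given by Lemma
\ref{extract} are distinct and reduced. Corollary \ref{reduced}, with
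$\mathcal F=\C$, shows that the relation is trivial for large $\nu$. This is a
contradiction.
\end{proof}

All multitangent functions are polynomials in $\Te^1$, so any two of them are
algebraically dependent. In bounded degree, however, the only identities are
those of the stuffle product.

\begin{Corollary}
For all $N,r,d\ge1$, there exists $K''$ with the following property. Let
$\s^1,\dots,\s^N$ be sequences of length at most $r$ whose last entries are at
least $K''$. Let $P$ be a complex polynomial of degree at most $d$ such that
$P(\Te^{\s^1},\dots,\Te^{\s^N})=0$. Then $P(\s^1,\dots,\s^N)=0$ in $(\h,*)$.
\end{Corollary}

\begin{proof}
The element $P(\s^1,\dots,\s^N)$ is a relation. Its number of terms is bounded
in terms of $N$, $r$ and $d$. Each term has length at most $rd$, and is empty or
has its last entry at least $K''$. We conclude by Theorem \ref{indep}.
\end{proof}

\section{About null, odd or even multitangent functions}\label{sec-null}

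Let $\w$ be a formal sequence with $q\ge1$, and suppose that the sequences
$\w(M)$ are convergent. In \eqref{formal}, both $\bu^0$ and the reverse of
$\bu^q$ are then admissible. By the second point of Lemma \ref{estimates}, the
functions $\He_+^{\bu^0}$ and $\He_-^{\bu^q}$ are not null. Moreover,
$\Se^{\bu}(z;a,b)$ is positive for large real $z$ as soon as $a-b>l(\bu)$. Hence
\begin{equation}\label{nonzero}
 f_{\w}(\,\cdot\,;\n)\ne0\qquad\text{whenever }n_j-n_{j+1}>l(\w)
 \text{ for all }j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{null}]
1. Suppose that there are infinitely many such sequences. By Lemma
\ref{extract}, infinitely many of them are of the form $\w(M^{(\nu)})$, where
$\w$ has a large entry. Property \ref{separation} gives
$f_{\w}(\,\cdot\,;\n)=0$ for all $\n$. This contradicts \eqref{nonzero}.

\medskip
2. Suppose that there are infinitely many such pairs. We obtain formal
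sequences $\w\ne\w'$, at least one of which has a large entry, such that
\[
 \Te^{\w(M^{(\nu)})}=c_\nu\,\Te^{\w'(M^{(\nu)})},\qquad c_\nu\ne0 .
\]
By Property \ref{separation} and \eqref{nonzero}, the sequences $\w$ and $\w'$
have the same skeleton, of length $q\ge1$. Moreover, there is a constant
$c\ne0$ such that
\begin{equation}\label{prop}
 f_{\w}(z;\n)=c\,f_{\w'}(z;\n)\qquad\text{for all }z\text{ and }\n .
\end{equation}
Let $\bu,\bv$ be the initial and final blocks of small entries of $\w$, and let
$\bu',\bv'$ be those of $\w'$. We fix $\n$ with $n_j-n_{j+1}>r$ for all $j$.
There is then a non-zero rational function $R$ such that
\[
 g(z):=\frac{\He_+^{\bu}(z+n_1)}{\He_+^{\bu'}(z+n_1)}
 =R(z)\,\frac{\He_-^{\bv'}(z+n_q)}{\He_-^{\bv}(z+n_q)}\,.
\]

The function $g$ is meromorphic on $\C$. We apply the second point of Lemma
\ref{estimates} to each expression, for large $|z|$. The first one shows that
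$g$ has no pole and has polynomial growth in $\re z\ge-n_1$. The second one shows
the same in $\re z\le-n_q$. Since $n_1\ge n_q$, these half-planes cover $\C$. So
$g$ is a rational function, and so is $g/R$.

Lemma \ref{nested} now gives $\bu=\bu'$. After changing $z$ into $-z$, it also
gives $\bv=\bv'$. We divide \eqref{prop} by $\He_-^{\bv}(z+n_q)$, and obtain
$f_{\x}=c\,f_{\x'}$, where $\w=\x\cdot\bv$ and $\w'=\x'\cdot\bv$. The formal
sequences $\x$ and $\x'$ are reduced and have the same skeleton. By Property
\ref{free}, they are equal. Thus $\w=\w'$, a contradiction.

\medskip
3. If $\Te^{\s}$ is odd or even, then
$\Te^{\s}=\pm\Te^{\overleftarrow{\s}}$ by the second point of Property
\ref{known}. It remains to apply the previous point to the pair
$(\s,\overleftarrow{\s})$.
\end{proof}

\section{Conclusion}

Once the number of terms and the length are fixed, the relations between
multitangent functions are generated, through the stuffle product, in bounded
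weight. The proof makes essential use of the variable $z$. A generic choice of
$z$ separates the terms of the expansion whatever the coefficients of the
relation are. No such choice is available for a relation between multizeta
values.

Two questions remain. The first is to make the constants effective. An explicit
bound in Theorem \ref{null} would reduce Conjecture \ref{cB}, in each given
length, to a finite list of sequences. The second is to obtain results that are
uniform in the length. Our method needs large entries, so it says nothing about
long sequences made of ones and twos. For these, Conjecture \ref{cB} asks
whether a single combination of multizeta values vanishes.

\end{document}
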